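\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\B{\mathbb{B}}
\newcommand\mS{\mathbb{S}}
\newcommand\CK{\mathcal{K}}
\newcommand\CS{\mathcal{S}}
\newcommand\CC{\mathcal{C}}
\newcommand\CL{\mathcal{L}}
\newcommand\CO{\mathcal{O}}
\newcommand\oM{\overline{M}}
\newcommand\uM{\underline{M}}
\newcommand\eps{\varepsilon}
\newcommand\gm{\mathbin{\#}}
\newcommand\wgm[1]{\mathbin{\#_{#1}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

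\title[Geometric Means of Convex Bodies]{Geometric Means of Convex Bodies: Uniqueness and the Role of Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been open whether the properties usually required of a geometric mean of convex bodies determine it. We show that they do not, and we identify two further properties that do. In every dimension $n\ge2$, exactly one geometric mean is concave with respect to Firey's $2$-mean and reproduces itself under bisection. Neither condition can be omitted, and no geometric mean is concave with respect to the $p$-mean for $p<2$. The distinguished mean is a limit of alternating upper and lower quadratic means, and every $2$-concave geometric mean converges to it under subdivision. For circled bodies in $\C^n$, the same method yields an axiomatic characterization of Calder\'on's complex interpolation.
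\end{abstract}

\maketitle

\section{Introduction and Results}

The geometric mean of two positive definite matrices \cite{PuWo} is determined by a few formal properties, and it is central to the theory of matrix means \cite{AnLiMa,KuAn}. For convex bodies, Firey \cite{Fi1,Fi2} introduced $p$-means that include an arithmetic and a harmonic mean. Polarity exchanges these two, as inversion does for numbers.

A geometric mean has been harder to find. The $0$-mean of B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BoLuYaZh} is the one in the log-Brunn--Minkowski conjecture, of which a proof was recently presented in \cite{OAI}, but it does not commute with polarity. Milman and Rotem \cite{MiRo1} obtained a mean that does, by an iteration going back to Asplund \cite{As}. Magazinov showed in an appendix to their paper that this mean is not homogeneous in its separate arguments. Further constructions, including weighted versions, were given in \cite{MiRo2,MiRo3,MiRo4,Ro}.

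In \cite{Ro}, Rotem lists the properties that a geometric mean should have and uses Banach limits to realize them. Whether this list determines the mean is an open question, which Brandenberg and Grundbacher \cite{BrGr} name as a motivation for their study of $p$-means. We answer it in the negative. Our main result is that two additional properties of the matrix mean restore uniqueness.

To state this, we need some notation. Let $n\ge2$ throughout. We write $\CK^n_0$ for the set of compact convex sets in $\R^n$ with $0$ in the interior, and $\CS^n$ for the subset of $0$-symmetric bodies. The set $\CS^n_\C$ consists of the \emph{circled} bodies in $\C^n=\R^{2n}$, i.e., those $K\in\CK^{2n}_0$ with $\theta K=K$ whenever $|\theta|=1$. The letter $\CC$ denotes one of these three classes, and $\F\in\{\R,\C\}$ is the corresponding field. The \emph{support function} $h_K$ and the \emph{polar} $K^\circ$ refer to the inner product $\langle x,y\rangle\coloneqq\re\sum_jx_j\bar y_j$, whose unit ball is $\B$.

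Following \cite{BrGr}, the \emph{upper $p$-mean} $\oM_p(K,L)$ for $p\ge1$ is the body with support function $(\frac12h_K^p+\frac12h_L^p)^{1/p}$, and $\oM_0(K,L)$ is the largest body with support function at most $\sqrt{h_Kh_L}$. The \emph{lower means} are $\uM_{-p}(K,L)\coloneqq\oM_p(K^\circ,L^\circ)^\circ$. The \emph{covering radius} and the \emph{covering distance} are
\[
R_0(K,L)\coloneqq\min\{\lambda>0:K\subset\lambda L\},\qquad
R_0^{\max}(K,L)\coloneqq\max\{R_0(K,L),R_0(L,K)\}.
\]

\begin{definition}\label{def:mean}
A map $G\colon\CC\times\CC\to\CC$ is a \emph{geometric mean} if the following hold for all bodies in $\CC$.
\begin{enumerate}[(G1)]
\item $G(K,K)=K$ and $G(K,L)=G(L,K)$.
\item $G(K,L)\subset G(K',L')$ if $K\subset K'$ and $L\subset L'$.
\item $G(\alpha K,\beta L)=\sqrt{\alpha\beta}\,G(K,L)$ for $\alpha,\beta>0$.
\item $G(AK,AL)=A\,G(K,L)$ for invertible $A\in\F^{n\times n}$.
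\item $G(K^\circ,L^\circ)=G(K,L)^\circ$.
\end{enumerate}
\end{definition}

The list in \cite{Ro} also contains continuity, the position of $G$ between the harmonic and the arithmetic mean, and $G(K,K^\circ)=\B$. All three follow from (G1)--(G5), see Lemma~\ref{lem:basics}.

The matrix mean is moreover jointly concave, and it is the midpoint map of a family of geodesics. Sums of matrices correspond to sums of squared support functions of ellipsoids. Hence the first property is the case $p=2$ of the following notion.

\begin{definition}
Let $p\in[1,\infty)$. A map $G\colon\CC\times\CC\to\CC$ is \emph{$p$-concave} if
\[
G\big(\oM_p(K,K'),\oM_p(L,L')\big)\supset\oM_p\big(G(K,L),G(K',L')\big)
\]
for all bodies in $\CC$. It satisfies the \emph{bisection law} if for all $K,L\in\CC$
\[
G\big(G(K,M),G(M,L)\big)=M,\qquad\text{where }M\coloneqq G(K,L).
\]
\end{definition}

\begin{theorem}\label{thm:unique}
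Let $\CC\in\{\CK^n_0,\CS^n\}$. There is exactly one geometric mean on $\CC$ that is $2$-concave and satisfies the bisection law.
\end{theorem}

We denote this mean by $K\gm L$. No locality or smoothness is assumed, and competing means on $\CS^n$ need not be defined for any other bodies. The next theorem shows that neither hypothesis can be dropped and that the exponent $2$ cannot be lowered. Each of (ii) and (iii) answers the question from \cite{BrGr}.

\begin{theorem}\label{thm:sharp}
Let $\CC\in\{\CK^n_0,\CS^n\}$.
\begin{enumerate}[(i)]
\item No geometric mean on $\CC$ is $p$-concave for any $p\in[1,2)$. In particular, none is concave with respect to Minkowski addition.
\item There are uncountably many $2$-concave geometric means on $\CC$.
\item There is a geometric mean on $\CC$ that satisfies the bisection law and is not $2$-concave.
\end{enumerate}
\end{theorem}

The body $K\gm L$ is the midpoint of a continuous path $(K\wgm{t}L)_{t\in[0,1]}$ from $K$ to $L$. This path is an ordinary limit of $p$-means. It also attracts all the means in (ii), and this is how we prove uniqueness.

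\begin{theorem}\label{thm:chains}
Let $\CC\in\{\CK^n_0,\CS^n\}$ and $K,L\in\CC$. For $N\ge2$, let $K^N_0,\dots,K^N_N\in\CC$ satisfy $K^N_0=K$, $K^N_N=L$, and one of the following recursions for $0<j<N$.
\begin{enumerate}[(a)]
\item $K^N_j=\oM_2(K^N_{j-1},K^N_{j+1})$ for even $j$, and $K^N_j=\uM_{-2}(K^N_{j-1},K^N_{j+1})$ for odd $j$.
\item $K^N_j=G(K^N_{j-1},K^N_{j+1})$, where $G$ is a fixed $2$-concave geometric mean on $\CC$.
\end{enumerate}
Such bodies exist in both cases, and $\max_jR_0^{\max}(K^N_j,K\wgm{j/N}L)\to1$ as $N\to\infty$.
\end{theorem}

The obstruction in Theorem~\ref{thm:sharp}~(i) disappears over $\C$. For $K,L\in\CS^n_\C$, let $[K,L]_t$ be the unit ball of Calder\'on's complex interpolation space \cite{Ca} between the norms of $K$ and $L$.

\begin{theorem}\label{thm:complex}
Let $p\in[1,2)$. The map $(K,L)\mapsto[K,L]_{1/2}$ is the only geometric mean on $\CS^n_\C$ that is $p$-concave and satisfies the bisection law.
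\end{theorem}

An exact interpolation method that commutes with $\ell_\infty$-sums is $1$-concave, as one sees by applying it to the addition map. Thus, in finite dimensions, the complex method is the only symmetric exact method of exponent $\frac12$ that commutes isometrically with antiduals, $\ell_\infty$-sums, and reiteration. We are not aware of an earlier characterization of this kind.

Let us describe the approach and its sources. For smooth real paths with positive curvature, $U(t,x)\coloneqq h_{K\wgm{t}L}(x)^2$ solves
\[
\partial_t^2U=\tfrac12\big\langle(D^2U)^{-1}\nabla\partial_tU,\nabla\partial_tU\big\rangle .
\]
Interpolation by equations of this type goes back to Semmes \cite{Se}, and this particular one is studied by Cordero-Erausquin and Klartag \cite{CoKl}. The description of complex interpolation by subsolutions and duality is due to Coifman and Semmes \cite{CoSe}, among others. Our convergence proof follows the pattern of Barles and Souganidis \cite{BaSo}.

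The new step is to derive the equation from the axioms. Concavity bounds the mean from above by an integral against a supporting measure. The values of the mean on ellipsoids fix the second moments of this measure, and (G3) and (G4) allow us to concentrate it near a single direction. The result is a differential inequality that does not depend on the mean, and polarity supplies the reverse inequality.

The paper is organized as follows. Section~\ref{sec:prelim} collects consequences of the axioms. Section~\ref{sec:paths} constructs the path $K\wgm{t}L$. In Section~\ref{sec:local}, we derive the differential inequality and prove Theorem~\ref{thm:sharp}~(i). Theorems~\ref{thm:unique}, \ref{thm:chains}, and~\ref{thm:complex} are proved in Section~\ref{sec:unique}, and the rest of Theorem~\ref{thm:sharp} in Section~\ref{sec:nonunique}.

\section{Preliminaries}\label{sec:prelim}

We write $u^1,\dots,u^n$ for the standard unit vectors, $|\cdot|$ for the Euclidean norm, and $\mS$ for its unit sphere. The map $J$ is the identity if $\F=\R$ and multiplication by $i$ if $\F=\C$. All derivatives are real derivatives.

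We use the following standard facts (see \cite[Chapter~1]{Sch}). The gauge function of $K$ is $\|\cdot\|_K=h_{K^\circ}$, and $h_{AK}(x)=h_K(A^*x)$. The squared support functions of bodies are exactly the positively $2$-homogeneous convex functions that are positive outside $0$. The functions $\frac12h_K^2$ and $\frac12h_{K^\circ}^2$ are Legendre conjugates, which gives
\begin{equation}\label{eq:infconv}
h_{\uM_{-2}(K,L)}(x)^2=\min_\xi\tfrac12\big(h_K(x-\xi)^2+h_L(x+\xi)^2\big).
\end{equation}
In particular, $\uM_{-2}\subset\oM_2$. The metric $\log R_0^{\max}$ induces the Hausdorff topology on $\CC$.

A map satisfying (G1)--(G4) is called a \emph{pre-mean}. Its \emph{dual} $G^*(K,L)\coloneqq G(K^\circ,L^\circ)^\circ$ is again a pre-mean. By (G3), a pre-mean $G$ is $p$-concave if and only if the positively homogeneous map $(h_K^p,h_L^p)\mapsto h_{G(K,L)}^p$ is superadditive. For a positive definite matrix $A$, let $E_A$ be the ellipsoid with $h_{E_A}(x)^2=\langle Ax,x\rangle$.

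The following observations are elementary, and (i)--(iii) are essentially known from \cite{MiRo1,Ro}.

\begin{lemma}\label{lem:basics}
Let $G$ be a pre-mean on $\CC$.
\begin{enumerate}[(i)]
\item $R_0(G(K,L),G(K',L'))^2\le R_0(K,K')R_0(L,L')$. In particular, $G$ is continuous.
\item $\uM_0(K,L)\subset G(K,L)\subset\oM_0(K,L)$.
\item If $G$ satisfies (G5), then $G(K,K^\circ)=\B$, and $G(E_A,E_B)=E_X$ for the positive definite solution $X$ of $XA^{-1}X=B$.
\item If $G$ is $p$-concave, then it is $q$-concave for all $q>p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from (G2) and (G3).

For (ii), fix $x\ne0$ and let $C\coloneqq\conv(K/h_K(x)\cup L/h_L(x))$. Then $h_C(x)=1$ and $G(K,L)\subset\sqrt{h_K(x)h_L(x)}\,C$. This is the second inclusion. The first is the second applied to $G^*$.

For (iii), the body $G(K,K^\circ)$ equals its polar by (G1) and (G5), so it is $\B$. The ellipsoids $X^{-1/2}E_A$ and $X^{-1/2}E_B$ are polar to each other, and (G4) gives the second claim.

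For (iv), put $r\coloneqq q/p$ and $r'\coloneqq r/(r-1)$. For $\varphi,\psi\ge0$, the number $(\varphi^r+\psi^r)^{1/r}$ is the supremum of $\alpha\varphi+\beta\psi$ over all $\alpha,\beta>0$ with $\alpha^{r'}+\beta^{r'}=1$. Apply (G2) and superadditivity for each such pair $(\alpha,\beta)$, and take the supremum.
\end{proof}

\section{Balanced Paths}\label{sec:paths}

In this section, we construct the paths with which all means will be compared. A \emph{path} is a continuous map $t\mapsto K_t$ from a compact interval to $\CC$. The interval is $[0,1]$ unless stated otherwise. For $\xi\in\F^n$, we define the constant coefficient operator
\[
\CL_\xi\coloneqq(\partial_t+\partial_\xi)^2+\partial_{J\xi}^2,
\]
where $\partial_\xi$ is the derivative in the space variable $x$ in direction $\xi$.

\begin{definition}
A path $(K_t)$ is a \emph{subsolution} if $U(t,x)\coloneqq h_{K_t}(x)^2$ satisfies $\CL_\xi U\ge0$ for every $\xi\in\F^n$, in the sense of distributions, for interior $t$ and $x\ne0$. It is \emph{balanced} if both $(K_t)$ and $(K_t^\circ)$ are subsolutions.
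\end{definition}

Constant paths are balanced by convexity. The subsolution property passes to sums of the functions $U$, to uniform limits, and to subintervals. It is also preserved by affine changes of time and linear changes of space, since
\begin{equation}\label{eq:change}
\CL_\xi\big[U(\alpha t+\beta,Ax)\big]=\alpha^2(\CL_{A\xi/\alpha}U)(\alpha t+\beta,Ax)
\end{equation}
for $\alpha\neq0$ and invertible $A\in\F^{n\times n}$. This lets us regularize. We call a path \emph{smooth} if it is defined on a neighborhood of $[0,1]$, and if for $x\ne0$ its function $U$ is smooth and has a positive definite Hessian $D^2U$ in $x$.

\begin{lemma}\label{lem:smooth}
Let $\eta>1$.
\begin{enumerate}[(i)]
\item If $(K_t)$ is a subsolution, there is a smooth path $(K_t')$ with $\eta^{-1}K_t\subset K_t'\subset K_t$ for $t\in[0,1]$, such that $U'\coloneqq h_{K_t'}^2$ satisfies $\CL_\xi U'>0$ for all $\xi$ and all $x\ne0$.
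\item If $(L_t^\circ)$ is a subsolution, there are a smooth path $(L_t')$ with $L_t\subset L_t'\subset\eta L_t$ for $t\in[0,1]$ and a continuous map $\xi(t,x)$, such that $V'\coloneqq h_{L_t'}^2$ satisfies $(\CL_{\xi(t,x)}V')(t,x)<0$ for all $x\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $0<\delta<\frac14$. Choose smooth probability densities $\chi$ on $\R$ and $\rho$ on $\F^{n\times n}$, supported within distance $\delta$ of $0$ and of the identity, respectively. For $t\in[-\delta,1+\delta]$, put
\[
U_\delta(t,x)\coloneqq\delta e^{t^2}|x|^2+\iint U\big(2\delta+(1-4\delta)t+s,Ax\big)\chi(s)\rho(A)\,ds\,dA .
\]
Substitution in $s$ and $A$ shows that $U_\delta(t,Bx)$ is smooth in $t$ and in the invertible matrix $B$. Hence $U_\delta$ is smooth for $x\ne0$. It is the squared support function of a path in $\CC$, and its Hessian in $x$ is positive definite. The integral is a subsolution by \eqref{eq:change}, and
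\[
\CL_\xi\big(e^{t^2}|x|^2\big)=e^{t^2}\big(2|x|^2+4|\xi+tx|^2\big)>0 .
\]
As $\delta\to0$, we have $U_\delta/U\to1$ uniformly on $[0,1]\times\mS$. So a constant multiple of $U_\delta$ with small $\delta$ has the required properties.

For (ii), apply (i) to $(L_t^\circ)$ and let $(L_t')$ be the polar of the resulting path. The functions $v\coloneqq\frac12h_{L_t'}^2$ and $w\coloneqq\frac12h_{(L_t')^\circ}^2$ are Legendre conjugates in the space variable. By the inverse function theorem, $(L_t')$ is smooth.

Fix $(t,x)$ and put $y\coloneqq\nabla v$, $H\coloneqq D^2v$, and $b\coloneqq\nabla\partial_tv$. Differentiating the relations $\nabla w(t,\nabla v)=x$ and $\partial_tw(t,\nabla v)=-\partial_tv$, we obtain at $(t,y)$
\[
D^2w=H^{-1},\qquad\nabla\partial_tw=-H^{-1}b,\qquad\partial_t^2w=-\partial_t^2v+\langle H^{-1}b,b\rangle .
\]
Write $Q(z)\coloneqq\langle H^{-1}z,z\rangle$. Since $J$ is orthogonal, expanding both sides shows for all $\xi,\zeta$ that
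\[
\CL_\xi v(t,x)+\CL_\zeta w(t,y)=Q(b+H\xi-\zeta)+Q(HJ\xi+J\zeta).
\]
The right-hand side vanishes for $\xi\coloneqq-(H+J^{-1}HJ)^{-1}b$ and $\zeta\coloneqq-J^{-1}HJ\xi$. Since $\CL_\zeta w>0$, we conclude that $\CL_\xi v<0$.
\end{proof}

\begin{proposition}\label{prop:comparison}
Let $(K_t)$ and $(L_t^\circ)$ be subsolutions with $K_0\subset L_0$ and $K_1\subset L_1$. Then $K_t\subset L_t$ for all $t$.
\end{proposition}

\begin{proof}
Take $U'$ and $V'$ from Lemma~\ref{lem:smooth}, and let $m$ be the maximum of $U'/V'$ on $[0,1]\times\mS$. Suppose that $m>1$. Then it is attained at some $(t,x)$ with $0<t<1$, and by homogeneity $U'-mV'$ has a local maximum there. As $\CL_\xi$ is a sum of two second directional derivatives, the choice $\xi=\xi(t,x)$ gives
\[
0<\CL_\xi U'\le m\,\CL_\xi V'<0,
\]
a contradiction. Thus $K_t\subset\eta^2L_t$ for every $\eta>1$.
\end{proof}

In particular, two bodies are joined by at most one balanced path. We turn to existence.

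\begin{proposition}\label{prop:existence}
Any $K,L\in\CC$ are joined by a balanced path. For $\F=\R$, it is the uniform limit of the bodies in Theorem~\ref{thm:chains}~(a). For $\F=\C$, it is $([K,L]_t)$.
\end{proposition}

\begin{proof}
Let $\F=\R$. To solve the recursion (a), start with $\conv(K\cup L)$ at all interior indices and repeatedly replace each interior body by the prescribed mean of its neighbors. The bodies decrease and contain $K\cap L$, so they converge to a solution.

Now take any solution and write $U_j\coloneqq h_{K_j^N}^2$. The polar bodies solve the same recursion with the parities exchanged. Since $\uM_{-2}\subset\oM_2$, the sequence $U_j(x)$ is convex in $j$, and so is its analog for the polars. Hence all $K_j^N$ lie between $K\cap L$ and $\conv(K\cup L)$. With $c\coloneqq R_0^{\max}(K,L)^2$, we also get
\[
(1+c/N)^{-1}U_0\le U_1\le(1+c/N)U_0,
\]
and likewise at the other end. By convexity, all differences $U_{j+1}-U_j$ lie between the first and the last one, so they are $\CO(1/N)$ uniformly on $\mS$. By the Arzel\`a--Ascoli theorem, every subsequence of the maps $t\mapsto K^N_{\lfloor Nt\rfloor}$ has a further subsequence that converges uniformly to a path from $K$ to $L$.

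Apply \eqref{eq:infconv} at the odd indices and the definition of $\oM_2$ at the even ones. For either parity of $j\in\{2,\dots,N-2\}$ and all $x,\xi$, this gives
\[
4U_j(x)\le U_{j-2}(x-\xi)+U_{j+2}(x+\xi)+U_j(x-\xi)+U_j(x+\xi).
\]
Replace $\xi$ by $\eps\xi$ with $\eps\coloneqq2/N$. The inequality then says that the central difference quotient of step $\eps$ for $(\partial_t+\partial_\xi)^2+\partial_\xi^2$ is non-negative. Multiply by a non-negative test function, integrate, move the differences onto the test function, and pass to the limit. This shows that the limit path is a subsolution. The same argument applies to the polars, so the path is balanced. By uniqueness, the full sequence converges.

Let $\F=\C$. Consider the bounded continuous maps $f$ from the strip $0\le\re\zeta\le1$ to $\C^n$ that are holomorphic inside and satisfy $f(i\R)\subset K$ and $f(1+i\R)\subset L$. By definition, $[K,L]_t$ is the closure of the set of their values at $t$. The family of these maps is invariant under vertical translations, so
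\begin{equation}\label{eq:calderon}
h_{[K,L]_t}(x)=\sup_f\Big|\sum_jx_j\overline{f_j(\bar\zeta)}\Big|\qquad\text{whenever }\re\zeta=t .
\end{equation}
By the three lines theorem, this is log-convex in $t$ and at most $h_K(x)^{1-t}h_L(x)^t$. With $R\coloneqq R_0^{\max}(K,L)$, the maps $f(\zeta)=R^{-\zeta}y$ for $y\in K$ give $R^{-t}K\subset[K,L]_t$. Similarly, $R^{t-1}L\subset[K,L]_t$. Thus $([K,L]_t)$ is a path from $K$ to $L$.

By \eqref{eq:calderon}, the function $U(\re\zeta,x)$ is a continuous supremum of plurisubharmonic functions of $(\zeta,x)$. It is therefore plurisubharmonic, and its Laplacian along the complex direction $(1,\xi)$ is $\CL_\xi U$. So the path is a subsolution.

Calder\'on's duality theorem \cite[Section~4.5]{BeLo} states that, for finite-dimensional spaces, the dual of the interpolation space is isometrically the interpolation space of the duals. The construction also commutes with coordinatewise conjugation. Hence $[K,L]_t^\circ=[K^\circ,L^\circ]_t$, and the path is balanced.
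\end{proof}

From now on, $(K\wgm{t}L)$ denotes the balanced path from $K$ to $L$, and $K\gm L\coloneqq K\wgm{1/2}L$.

\begin{corollary}\label{cor:properties}
For every $t$, the operation $\wgm{t}$ is $2$-concave and satisfies (G2), (G4), and (G5). Moreover, $K\wgm{t}K=K$, $K\wgm{t}L=L\wgm{1-t}K$, and
\[
(\alpha K)\wgm{t}(\beta L)=\alpha^{1-t}\beta^t(K\wgm{t}L).
\]
The operation $\gm$ is a $2$-concave geometric mean that satisfies the bisection law.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:comparison} gives (G2). It also gives $2$-concavity, because the upper $2$-mean of two subsolutions is a subsolution. By uniqueness, (G4), (G5), and the first two identities follow from \eqref{eq:change} and the definition of balanced paths.

For a smooth path, homogeneity and, if $\F=\C$, invariance under unimodular scalars give
\[
\langle D^2U\,x,v\rangle=\langle D^2U\,Jx,Jv\rangle=\partial_vU .
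\]
Therefore $\CL_\xi(e^{2ct}U)(t,x)=e^{2ct}(\CL_{\xi+cx}U)(t,x)$ for $c\in\R$. By Lemma~\ref{lem:smooth}~(i), multiplication by $e^{2ct}$ thus preserves all subsolutions. This proves the scaling identity.

Finally, restrictions of a balanced path $(K_t)$ are balanced. Thus $K_{1/4}=K_0\gm K_{1/2}$, $K_{3/4}=K_{1/2}\gm K_1$, and $K_{1/2}=K_{1/4}\gm K_{3/4}$. This is the bisection law.
\end{proof}

\section{Local Behavior of Concave Means}\label{sec:local}

We now start from an arbitrary concave geometric mean and show that the operators $\CL_\xi$ govern it on nearby bodies. The first step is a linear upper bound. All asymptotic statements in the following lemma refer to $a\to0$.

\begin{lemma}\label{lem:support}
Let $G$ be a $p$-concave geometric mean on $\CC$ with $p\in[1,2]$. For every $a>0$, there are compactly supported probability measures $\mu_-,\mu_+$ on $\F^2$ such that
\begin{equation}\label{eq:support}
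h_{G(K_-,K_+)}(x)^p\le\frac12\sum_\pm\int h_{K_\pm}(z_1x+z_2\xi)^p\,d\mu_\pm(z)
\end{equation}
for all $K_\pm\in\CC$ and $x,\xi\in\F^n$, and
\begin{equation}\label{eq:moments}
\begin{gathered}
\int|z_1|^2d\mu_\pm=1+\CO(a^4),\qquad\int|z_2|^2d\mu_\pm=2a^2+\CO(a^4),\\
\int\bar z_1z_2\,d\mu_\pm=\pm\tfrac12\sinh2a .
\end{gathered}
\end{equation}
If $p<2$ and $\CC\ne\CK^n_0$, we can arrange in addition that, $\mu_\pm$-almost everywhere,
\begin{equation}\label{eq:rigid}
z_1\ge0,\qquad z_1^2+|z_2|^2=\cosh2a,\qquad z_1\re z_2=\pm\tfrac12\sinh2a,
\end{equation}
and that
\begin{equation}\label{eq:fourth}
\int\big((z_1^2-1)^2+|z_2|^4\big)\,d\mu_\pm=\CO(a^4).
\end{equation}
\end{lemma}

\begin{proof}
Let $A_\pm\coloneqq\diag(e^{\pm2a},e^{\mp2a},1,\dots,1)$, $S_\pm\coloneqq\{w:\langle A_\pm w,w\rangle=2\}$, and $x^0\coloneqq u^1+u^2$. For strictly positive continuous functions $\varphi_\pm$ on $S_\pm$, define
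\[
\Gamma(\varphi_-,\varphi_+)\coloneqq\sup\big\{h_{G(K_-,K_+)}(x^0)^p:K_\pm\in\CC,\ h_{K_\pm}^p\le\varphi_\pm\text{ on }S_\pm\big\}.
\]
This functional is finite, positive, positively homogeneous, and concave on an open cone in $C(S_-)\times C(S_+)$. Being bounded below, it is continuous, so it has a continuous supergradient $\ell$ at the pair $(h_{E_{A_-}}^p,h_{E_{A_+}}^p)$. By homogeneity, $\ell\ge\Gamma$, with equality at this pair. In particular, $\ell$ is a positive functional. By the Riesz representation theorem and (G2), there are measures $m_\pm$ on $S_\pm$ with
\begin{equation}\label{eq:supergradient}
h_{G(K_-,K_+)}(x^0)^p\le\frac12\sum_\pm\int h_{K_\pm}(w)^p\,dm_\pm(w),
\end{equation}
and equality holds for $K_\pm=E_{A_\pm}$.

Let $H$ be self-adjoint, and take $K_-=E_{A_-}$ and $K_+=E_{A_++\tau H}$. By Lemma~\ref{lem:basics}~(iii), their mean is $E_{X(\tau)}$, where $X(\tau)A_+X(\tau)=A_++\tau H$ and $X(0)$ is the identity. If $\alpha_j$ are the diagonal entries of $A_+$, then $X'(0)_{jk}=H_{jk}/(\alpha_j+\alpha_k)$. The two sides of \eqref{eq:supergradient} have the same derivative at $\tau=0$, that is,
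\[
\int\langle Hw,w\rangle\,dm_+=2\langle X'(0)x^0,x^0\rangle .
\]
The same argument applies to $m_-$. Since $H$ is arbitrary, $m_\pm$ is concentrated on $\F^2\times\{0\}$, and
\begin{equation}\label{eq:wmoments}
\int|w_1|^2dm_\pm=e^{\mp2a},\quad\int|w_2|^2dm_\pm=e^{\pm2a},\quad\int w_1\bar w_2\,dm_\pm=\frac1{\cosh2a}.
\end{equation}
Integrating the equation of $S_\pm$ shows that $m_\pm$ has mass $1$.

By (G4), we may replace $x^0$ by $Tx^0$ and $w$ by $Tw$ in \eqref{eq:supergradient} for invertible $T$. By continuity, we may do so for all $T\in\F^{n\times n}$. Choose $Tu^1=\frac12(x-\xi)$ and $Tu^2=\frac12(x+\xi)$, and let $\mu_\pm$ be the image of $m_\pm$ under
\[
z_1\coloneqq\tfrac12(w_1+w_2),\qquad z_2\coloneqq\tfrac12(w_2-w_1).
\]
This gives \eqref{eq:support}. By \eqref{eq:wmoments}, the integrals of $|z_1|^2$ and $|z_2|^2$ are $\frac12(\cosh2a+1/\cosh2a)$ and $\frac12(\cosh2a-1/\cosh2a)$, and \eqref{eq:moments} follows.

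Now let $p<2$ and $\CC\ne\CK^n_0$. Define $C_1,C_2,K_\pm\in\CC$ by
\[
h_{C_j}(w)=|w_j|+\delta|w|,\qquad h_{K_\pm}^p=e^{\pm pa}h_{C_1}^p+e^{\mp pa}h_{C_2}^p .
\]
Superadditivity, (G1), and (G3) give $h_{G(K_-,K_+)}^p\ge h_{C_1}^p+h_{C_2}^p$. Letting $\delta\to0$ in \eqref{eq:supergradient}, we obtain
\[
2\le\frac12\sum_\pm\int\big(|e^{\pm a}w_1|^p+|e^{\mp a}w_2|^p\big)\,dm_\pm .
\]
On $S_\pm$, the integrand is at most $2$. Since $p<2$, equality requires $|w_1|=e^{\mp a}$ and $|w_2|=e^{\pm a}$, so these hold almost everywhere. Multiplying $z$ by a unimodular scalar depending on $z$ affects neither \eqref{eq:support} nor \eqref{eq:moments}. We may thus assume $z_1\ge0$, and \eqref{eq:rigid} follows.

Finally, put $y\coloneqq z_1^2-1$, which lies in $[-1,1]$ for small $a$. There is $c_p>0$ with $(1+y)^{p/2}\le1+\frac p2y-c_py^2$ on this interval. Using \eqref{eq:support} with $K_\pm=\B$ and $\xi=0$, and then \eqref{eq:moments}, we get
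\[
1\le\frac12\sum_\pm\int(1+y)^{p/2}d\mu_\pm\le1+\CO(a^4)-\frac{c_p}2\sum_\pm\int y^2d\mu_\pm .
\]
Hence $\int y^2d\mu_\pm=\CO(a^4)$. Since $|z_2|^2=\CO(a^2)-y$, this proves \eqref{eq:fourth}.
\end{proof}

Over the reals, these conditions are incompatible.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}~(i)]
By (G4) with $A$ equal to minus the identity, a geometric mean on $\CK^n_0$ restricts to one on $\CS^n$. So let $G$ be $p$-concave on $\CS^n$ with $p<2$. For real $z$, condition \eqref{eq:rigid} forces $|z_2|\in\{\sinh a,\cosh a\}$. By \eqref{eq:fourth}, the second value has probability $\CO(a^4)$. Thus $\int z_2^2\,d\mu_\pm=a^2+\CO(a^4)$, which contradicts \eqref{eq:moments}.
\end{proof}

We call a geometric mean \emph{admissible} if $\F=\R$ and it is $2$-concave, or if $\F=\C$ and it is $p$-concave for some $p\in[1,2)$. For $p=2$, Lemma~\ref{lem:support} does not exclude that the second moment of $z_2$ comes from directions far away from $x$. The next lemma removes this possibility. For $z\in\R\times\F$, we put
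\[
\omega(z)\coloneqq\min\{z_1,0\}^2+|z_2|^2\min\{1,|z_2|/|z_1|\},
\]
where the second minimum is $1$ if $z_1=0$.

\begin{lemma}\label{lem:localize}
Let $G$ be admissible. For small $\eps>0$, there are compactly supported finite measures $\nu_\pm$ on $\R\times\F$ such that
\begin{equation}\label{eq:support2}
h_{G(K_-,K_+)}(x)^2\le\frac12\sum_\pm\int h_{K_\pm}(z_1x+z_2\xi)^2\,d\nu_\pm(z)
\end{equation}
for all $K_\pm,x,\xi$, and such that, up to errors $o(\eps^2)$,
\begin{equation}\label{eq:moments2}
\begin{gathered}
\int z_1^2\,d\nu_\pm=1,\qquad\int z_1z_2\,d\nu_\pm=\pm\eps,\qquad\int\omega\,d\nu_\pm=0,\\
\int Q(z_2)\,d\nu_\pm=\eps^2\big(Q(1)+Q(J1)\big)
\end{gathered}
\end{equation}
for every real quadratic form $Q$ on $\F$.
\end{lemma}

\begin{proof}
Let $\F=\R$. Put $M\coloneqq\eps^{-1/4}$ and $a\coloneqq M\eps$, so that $a^3=o(\eps^2)$. For $\lambda\in[0,1]$, replace $\xi$ by $\lambda x+\xi/M$ and $K_\pm$ by $e^{\mp\lambda a}K_\pm$ in \eqref{eq:support}. By (G3), the left-hand side does not change. Hence \eqref{eq:support2} holds for the image $\nu_\pm^\lambda$ of $e^{\mp2\lambda a}\mu_\pm$ under
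\[
z\mapsto(z_1+\lambda z_2,\ z_2/M).
\]
It therefore holds for $\nu_\pm\coloneqq\int_0^1\nu_\pm^\lambda\,d\lambda$. By \eqref{eq:moments}, we have uniformly in $\lambda$
\begin{align*}
\int(z_1+\lambda z_2)^2d\mu_\pm&=1\pm2\lambda a+2\lambda^2a^2+\CO(a^3)=e^{\pm2\lambda a}+\CO(a^3),\\
\int(z_1+\lambda z_2)z_2\,d\mu_\pm&=\pm a+2\lambda a^2+\CO(a^3)=\pm ae^{\pm2\lambda a}+\CO(a^3).
\end{align*}
So the integrals of $z_1^2$, $z_1z_2$, and $z_2^2$ against $\nu_\pm$ are $1$, $\pm\eps$, and $2\eps^2$, up to $\CO(a^3)$.

It remains to estimate the integral of $\omega$. For every $c\in\R$,
\[
\int_0^1\min\Big\{1,\frac1{M|c+\lambda|}\Big\}\,d\lambda\le\frac{2(1+\log M)}M .
\]
Applying this with $c=z_1/z_2$ gives
\[
\int z_2^2\min\{1,|z_2|/|z_1|\}\,d\nu_\pm\le e^{2a}\,\frac{2(1+\log M)}M\int\frac{z_2^2}{M^2}\,d\mu_\pm=o(\eps^2).
\]
If $\CC=\CS^n$, we replace $z$ by $-z$ whenever $z_1<0$. This affects none of the above and removes the first term of $\omega$. If $\CC=\CK^n_0$, we apply \eqref{eq:support2} with $K_\pm=\conv(\{u^1\}\cup\delta\B)$, $x=u^1$, and $\xi=0$, and let $\delta\to0$. This yields $2\le\sum_\pm\int\max\{z_1,0\}^2d\nu_\pm$, and hence $\int\min\{z_1,0\}^2d\nu_\pm=o(\eps^2)$.

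Let $\F=\C$. Take $a\coloneqq\eps$ and $\nu_\pm\coloneqq\mu_\pm$. Jensen's inequality turns \eqref{eq:support} into \eqref{eq:support2}, and \eqref{eq:moments} gives the first two relations in \eqref{eq:moments2}. By \eqref{eq:rigid}, we have $\omega(z)\le\sqrt2\,|z_2|^3$, whose integral is $\CO(a^3)$ by \eqref{eq:fourth}.

Since $|z_1-1|\le|z_1^2-1|$, the $L_2(\mu_\pm)$-norm of $z_1-1$ is $\CO(a^2)$. As $z_2$ is bounded, \eqref{eq:rigid} shows that the $L_2(\mu_\pm)$-norm of $\re z_2\mp a$ is $\CO(a^2)$ as well. Moreover, $\int z_1\im z_2\,d\mu_\pm=0$ implies $\int\im z_2\,d\mu_\pm=\CO(a^2)$. Together with $\int|z_2|^2d\mu_\pm=2a^2+\CO(a^4)$, this shows that the integrals of $(\re z_2)^2$, $\re z_2\im z_2$, and $(\im z_2)^2$ are $a^2$, $0$, and $a^2$, up to $\CO(a^3)$. This is the last relation in \eqref{eq:moments2}.
\end{proof}

\begin{proposition}\label{prop:expansion}
Let $G$ be admissible, and let $(K_t)$ be a path whose function $U=h_{K_t}^2$ is smooth on an open set $\Omega$ of pairs $(t,x)$ with $x\ne0$. Then
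\[
h_{G(K_{t-\eps},K_{t+\eps})}(x)^2\le U(t,x)+\frac{\eps^2}2\,\CL_\xi U(t,x)+o(\eps^2),
\]
uniformly for $(t,x,\xi)$ in compact subsets of $\Omega\times\F^n$.
\end{proposition}

\begin{proof}
For $s$ close to $t$, let $Q_s(v)\coloneqq\frac12\langle D^2U(s,x)v,v\rangle$. By Euler's identity,
\[
Q_s(z_1x+z_2\xi)=z_1^2U(s,x)+\langle\nabla U(s,x),z_1z_2\xi\rangle+Q_s(z_2\xi).
\]
We claim that, with a locally uniform constant $c$,
\[
|U(s,z_1x+z_2\xi)-Q_s(z_1x+z_2\xi)|\le c\,\omega(z).
\]
Let $\delta>0$ be small. If $z_1>0$ and $|z_2|\le\delta z_1$, then homogeneity and Taylor's theorem bound the left-hand side by a multiple of $|z_2|^3/z_1$. Otherwise, both terms are bounded by a multiple of $z_1^2+|z_2|^2$, which in this case is at most a multiple of $\omega(z)$. This proves the claim.

By \eqref{eq:moments2}, the integral of $U(t\pm\eps,z_1x+z_2\xi)$ against $\nu_\pm$ therefore equals
\[
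U(t\pm\eps,x)\pm\eps\,\partial_\xi U(t\pm\eps,x)+\frac{\eps^2}2(\partial_\xi^2+\partial_{J\xi}^2)U(t,x)+o(\eps^2).
\]
The average over the two signs is $U+\frac{\eps^2}2\CL_\xi U+o(\eps^2)$. Now apply \eqref{eq:support2}.
\end{proof}

\section{Uniqueness}\label{sec:unique}

Proposition~\ref{prop:expansion} is a one-sided estimate, but polarity makes it sufficient. We call $K_0,\dots,K_N$ a \emph{$G$-chain} if $K_j=G(K_{j-1},K_{j+1})$ for $0<j<N$.

\begin{proposition}\label{prop:chains}
Let $G$ be admissible and $K,L\in\CC$. For every $\eta>1$ and all sufficiently large $N$, each $G$-chain with $K_0=K$ and $K_N=L$ satisfies
\[
R_0^{\max}(K_j,K\wgm{j/N}L)\le\eta\qquad\text{for all }j.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:smooth}~(ii) to $L_t\coloneqq K\wgm{t}L$. On the compact set $[0,1]\times\mS$, the field $\xi(t,x)$ is bounded, and $\CL_{\xi(t,x)}V'$ has a negative upper bound. By Proposition~\ref{prop:expansion}, for large $N$ and $0<j<N$,
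\[
G\big(L'_{(j-1)/N},L'_{(j+1)/N}\big)\subset L'_{j/N}.
\]
By Lemma~\ref{lem:basics}~(i), the sequence $\log R_0(K_j,L'_{j/N})$ is therefore convex in $j$. It is non-positive at both ends, so
\[
K_j\subset L'_{j/N}\subset\eta\,(K\wgm{j/N}L).
\]
By (G5), the bodies $K_j^\circ$ form a $G$-chain from $K^\circ$ to $L^\circ$. The same argument gives $K_j^\circ\subset\eta\,(K\wgm{j/N}L)^\circ$ for large $N$, which is the other inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Case (a) is contained in Proposition~\ref{prop:existence}. In case (b), the chains exist by the monotone iteration used there, and they converge by Proposition~\ref{prop:chains}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:unique} and~\ref{thm:complex}]
By Corollary~\ref{cor:properties}, $\gm$ is a $2$-concave geometric mean that satisfies the bisection law. For $\F=\C$, it equals $[K,L]_{1/2}$ by Proposition~\ref{prop:existence}. Adding the holomorphic maps in the definition of $[K,L]_{1/2}$ shows that this mean is $1$-concave. By Lemma~\ref{lem:basics}~(iv), it is $p$-concave for all $p\ge1$.

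Conversely, let $G$ be admissible and satisfy the bisection law. Given a $G$-chain, insert $G(K_j,K_{j+1})$ between any two neighbors. Each new body is the mean of its neighbors by construction, and each old interior body is so by the bisection law. Hence the result is again a $G$-chain.

Starting from $K,G(K,L),L$, we obtain for every $m\geq1$ a $G$-chain with $N=2^m$ whose middle term is $G(K,L)$. Proposition~\ref{prop:chains} now gives $G(K,L)=K\gm L$.
\end{proof}

\section{Non-Uniqueness}\label{sec:nonunique}

It remains to show that each of the two additional properties is needed. Let $\F=\R$. We construct means on $\CK^n_0$ and distinguish them on $0$-symmetric bodies, which covers both classes.

Both constructions use the following device. If $F$ is a pre-mean, then Corollary~\ref{cor:properties} shows that
\[
\widehat F(K,L)\coloneqq F(K,L)\gm F^*(K,L)
\]
is a geometric mean. It equals $F$ if $F=F^*$, and it is $2$-concave if both $F$ and $F^*$ are.

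The first example comes from the real interpolation method of Lions and Peetre (see \cite[Chapter~3]{BeLo}). On a pair of ellipsoids, its value in a given direction is insensitive to changes outside a narrow sector. This fails for $\gm$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}~(ii)]
Define $F$ by
\[
h_{F(K,L)}(x)^2\coloneqq\frac1\pi\int_0^\infty\min_z\big(h_K(x-z)^2+\lambda h_L(z)^2\big)\,\lambda^{-3/2}\,d\lambda .
\]
For $K=L$, the minimum is $\frac\lambda{1+\lambda}h_K(x)^2$, so $F(K,K)=K$. Substitutions in $\lambda$ give symmetry and (G3), while (G2) and (G4) are clear. The minimum is concave in $(h_K^2,h_L^2)$, so $F$ is a $2$-concave pre-mean.

The $2$-concavity of $F^*$ is equivalent to
\[
F\big(\uM_{-2}(K,K'),\uM_{-2}(L,L')\big)\subset\uM_{-2}\big(F(K,L),F(K',L')\big).
\]
To check this, fix $x,\xi,\lambda$, and let $z,z'$ be minimizers for $(K,L,x-\xi)$ and $(K',L',x+\xi)$. By \eqref{eq:infconv}, the competitor $\frac12(z+z')$ shows that the minimum belonging to the left-hand side at $x$ is at most the average of these two minima. Integrate in $\lambda$, minimize over $\xi$, and use \eqref{eq:infconv} again. Thus $\widehat F$ is a $2$-concave geometric mean.

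For $t\in[-1,1]$, let $E_t$ be the ellipsoid with squared support function
\[
V(t,x)\coloneqq e^{2t}x_1^2+e^{-2t}x_2^2+x_3^2+\dots+x_n^2 .
\]
This path is balanced, because $\CL_\xi(e^{2ct}x_j^2)=4e^{2ct}(cx_j+\xi_j)^2$ and $E_t^\circ=E_{-t}$. For small $\delta>0$, put
\[
K_\pm\coloneqq\{x\in E_{\pm1}:|x_1|\le(1-\delta)e^{\pm1}\},\qquad x^0\coloneqq u^1+u^2,\qquad v\coloneqq x^0/|x^0| .
\]
We show that $v$ lies in $\widehat F(K_-,K_+)$ but not in $K_-\gm K_+$.

A coordinatewise computation gives $F(E_{-1},E_1)=\B$. At $x^0$, the minimizer is
\[
z=(1+\lambda e^4)^{-1}u^1+(1+\lambda e^{-4})^{-1}u^2 .
\]
For all $\lambda$, both $z$ and $x^0-z$ lie in the sector
\[
\Sigma\coloneqq\{\alpha u^1+\beta u^2:\alpha>0,\ e^{-8}\le\beta/\alpha\le e^8\}.
\]
The same holds for the polar pair $(E_1,E_{-1})$. If $\delta$ is small, the support and gauge functions of $K_\pm$ agree with those of $E_{\pm1}$ on an open cone containing $\Sigma$. Local minima of convex functions are global, so
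\[
h_{F(K_-,K_+)}(v)=h_{F(K_-^\circ,K_+^\circ)}(v)=1 .
\]
The first value and $F(K_-,K_+)\subset\B$ imply $v\in F(K_-,K_+)$. The second says that $v\in F^*(K_-,K_+)$. Hence $v\in\widehat F(K_-,K_+)$.

Now let $U$ be the squared support function of the balanced path from $K_-$ to $K_+$, parametrized by $[-1,1]$. Then $U\le V$ by Proposition~\ref{prop:comparison}. Put
\[
x(t,s)\coloneqq e^{s-t}u^1+e^{t-s}u^2,\qquad\xi\coloneqq\partial_tx=-\partial_sx,\qquad g(t,s)\coloneqq U(t,x(t,s)).
\]
For a smooth path, the chain rule and Euler's identity give $\Delta g=\CL_\xi U+4g$. By Lemma~\ref{lem:smooth}~(i), we thus have $\Delta g\ge4g$ in the sense of distributions.

Since $V(t,x(t,s))=2\cosh2s$, the continuous function $w\coloneqq2\cosh2s-g$ satisfies $w\ge0$ and $\Delta w\le4w$ on the strip $|t|<1$. So $w(t,s)\cos2r$ is a non-negative superharmonic function of $(t,s,r)$ for $|r|<\pi/4$. By the strong minimum principle, $w$ is either positive or identically zero on the strip. The latter is impossible, because $h_{K_+}(u^1)<h_{E_1}(u^1)$ gives $w(1,s)>0$ for large $s$. Hence $w(0,0)>0$, which means $h_{K_-\gm K_+}(v)<1$. Thus $v\notin K_-\gm K_+$.

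Finally, by Corollary~\ref{cor:properties}, all the maps
\[
G_s(K,L)\coloneqq(K\gm L)\wgm{s}\widehat F(K,L),\qquad s\in[0,1],
\]
are $2$-concave geometric means. For bodies $C,D$ with $R\coloneqq R_0^{\max}(C,D)$, the same corollary gives $R_0^{\max}(C,C\wgm{s}D)\le R^s$ and $R_0^{\max}(C\wgm{s}D,D)\le R^{1-s}$. By the triangle inequality, both are equalities. Therefore the bodies $G_s(K_-,K_+)$ are pairwise different.
\end{proof}

For the second example, we prescribe inclusions that no $2$-concave mean satisfies, and obtain the bisection law from a fixed point theorem. With $\delta\coloneqq\frac1{100}$ and $t\in[-1,1]$, let
\[
w(t)\coloneqq2u^1+\delta tu^2,\qquad P_t\coloneqq\conv\big(\B\cup\{\pm e^{t^2}w(t)\}\big).
\]

\begin{lemma}\label{lem:P}
The function $\log h_{P_t}(x)$ is convex in $t$ for every $x\ne0$. The function $\log R_0(AP_t,P_{t'}^\circ)$ is convex in $(t,t')$ for every invertible $A$.
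\end{lemma}

\begin{proof}
We may assume that $A$ has operator norm $1$. The covering radius is the maximum of $\langle Av,v'\rangle$ over $v\in P_t$ and $v'\in P_{t'}$. Its logarithm is therefore the supremum of the functions $\max\{0,\psi\}$, where $\psi$ is one of
\begin{gather*}
t^2+\log|\langle Aw(t),v\rangle|,\qquad t'^2+\log|\langle Av,w(t')\rangle|\qquad(v\in\mS),\\
t^2+t'^2+\log|\langle Aw(t),w(t')\rangle| .
\end{gather*}
Wherever $\psi>0$, the inner product has modulus at least $e^{-2}$. Its first partial derivatives are bounded by $3\delta$, and its Hessian has norm at most $\delta^2$. So the Hessian of the logarithm has norm at most $(e^2+18e^4)\delta^2<2$, and $\psi$ is locally convex on $\{\psi>0\}$. It follows that $\max\{0,\psi\}$ is convex.

For $x\in\mS$, the function $\log h_{P_t}(x)$ is of the first type, with $A$ the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}~(iii)]
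Let $\mathcal F$ be the set of all pre-means $F$ on $\CK^n_0$ such that
\begin{equation}\label{eq:P}
P_{(s+t)/2}\subset F(P_s,P_t)\qquad\text{and}\qquad F(P_s^\circ,P_t^\circ)\subset P_{(s+t)/2}^\circ
\end{equation}
for all $s,t\in[-1,1]$.

We first show that $\mathcal F$ is not empty. Let $F_0(K,L)$ be the closed convex hull of $\uM_0(K,L)$ and of all sets $\sqrt{\alpha\beta}\,AP_{(s+t)/2}$, where $\alpha,\beta>0$, $A$ is invertible, $\alpha AP_s\subset K$, and $\beta AP_t\subset L$. By the first part of Lemma~\ref{lem:P}, we have $\uM_0\subset F_0\subset\oM_0$, so $F_0(K,K)=K$. The other properties of a pre-mean and the first inclusion in \eqref{eq:P} hold by construction.

For the second inclusion, let $K=P_{s'}^\circ$, $L=P_{t'}^\circ$, and $m\coloneqq\frac12(s'+t')$. The two parts of Lemma~\ref{lem:P} give, respectively,
\[
\uM_0(K,L)=\oM_0(P_{s'},P_{t'})^\circ\subset P_m^\circ
\qquad\text{and}\qquad
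R_0(AP_{(s+t)/2},P_m^\circ)\le(\alpha\beta)^{-1/2}.
\]
Hence $F_0\in\mathcal F$.

Identify $F$ with the function $(K,L,x)\mapsto h_{F(K,L)}(x)$, and use the topology of pointwise convergence. Then $\mathcal F$ is convex. It is closed, and compact by Tychonoff's theorem, since $K\cap L\subset F(K,L)\subset\conv(K\cup L)$. On the bodies between two fixed ones, pointwise convergence of support functions is Hausdorff convergence. By Lemma~\ref{lem:basics}~(i), the map $(F,K,L)\mapsto F(K,L)$ is therefore jointly continuous. Define
\[
\mathcal RF(K,L)\coloneqq F\big(F(K,M),F(M,L)\big),\qquad M\coloneqq F(K,L).
\]
The maps $F\mapsto\widehat F$ and $F\mapsto\mathcal RF$ are continuous. They send pre-means to pre-means and preserve \eqref{eq:P} by monotonicity. Moreover, $\mathcal R$ preserves (G5).

By the Schauder--Tychonoff theorem, there is $G\in\mathcal F$ with $G=\mathcal R\widehat G$. This $G$ satisfies (G5), so $\widehat G=G$ and thus $G=\mathcal RG$. In other words, $G$ is a geometric mean that satisfies the bisection law.

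Near $(t,x)=(0,u^1)$, the squared support function of $P_t$ is $U=e^{2t^2}(2x_1+\delta tx_2)^2$. For $\xi\coloneqq-3u^2/\delta$, we get
\[
\CL_\xi U(0,u^1)=16-24<0 .
\]
If $G$ were $2$-concave, even only on $\CS^n$, then Proposition~\ref{prop:expansion} would give $P_0\not\subset G(P_{-\eps},P_\eps)$ for small $\eps$. This contradicts \eqref{eq:P}.
\end{proof}

\begin{remark}
Among the geometric means of real bodies that satisfy the bisection law, none is $p$-concave for $p<2$, and exactly one is $2$-concave. By Lemma~\ref{lem:basics}~(iv), this one is also $p$-concave for all $p>2$. We do not know whether $p$-concavity for some finite $p>2$ still determines it.
\end{remark}

\end{document}
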